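\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Xe}{X_{\mathrm e}}
\newcommand{\Xo}{X_{\mathrm o}}
\newcommand{\pe}{p_{\mathrm e}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Asymptotic stability of normalized solitary waves for coupled cubic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\noindent{\bf Abstract.} We study fully nontrivial solitary waves of the system
\[
i\partial_tu_j+\partial_{xx}u_j+\Big(\sum_{k=1}^Na_{jk}|u_k|^2\Big)u_j=0,\quad j=1,\dots,N,
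\]
on the line, where $a_{jk}=a_{kj}>0$. The known theory gives orbital stability of the waves that minimize the energy under independent mass constraints. We prove asymptotic stability: every solution starting close to such a wave in $H^1$ converges, locally in space and up to the symmetries, to a single solitary wave. For almost every coupling matrix, and for every matrix other than Manakov's when $N=2$, this holds whenever one component carries most of the mass. Near the Manakov matrix it holds for most mass vectors. For two components near the Manakov matrix with $a_{11}+a_{22}\le2a_{12}$ we settle the question for all masses: a wave is asymptotically stable if and only if its components are not proportional. These results involve no spectral hypothesis and no symmetry or decay assumption on the perturbation.
\end{footnotesize}

\section{Introduction}

\noindent Schr\"odinger equations coupled through their intensities describe light travelling in several channels or polarizations of an optical fibre \cite{Agr}, as well as mixtures of Bose--Einstein condensates. A robust pulse in such a medium is expected to keep its shape when it is disturbed, and in time to shed the disturbance. The first property is orbital stability. This paper is about the second.

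\medskip

\noindent We consider, for $N\ge2$, the system
\begin{equation}\label{CNLS}
iu_{j,t}+u_{j,xx}+\Big(\sum_{k=1}^Na_{jk}|u_k|^2\Big)u_j=0,\qquad j=1,\dots,N,\quad (t,x)\in\R^2,
\end{equation}
where $A=(a_{jk})$ is a symmetric matrix with positive entries. We write $J$ for the matrix and $\mathbf 1$ for the vector whose entries all equal $1$. The multiples of $J$ give the integrable system of Manakov \cite{Man}. Solitary waves are the solutions
\[
u_j(t,x)=e^{i(\omega_j-c^2)t+icx+i\theta_j}\,\Phi_j(x-2ct-y),
\]
where $c,y,\theta_j\in\R$, $\omega_j>0$ and
\begin{equation}\label{ODE}
-\Phi_j''+\omega_j\Phi_j=P_j\Phi_j,\qquad P_j=\sum_ka_{jk}\Phi_k^2 .
\end{equation}
A \emph{profile} is an even $H^1$ solution of \eqref{ODE} all of whose components are positive. It is \emph{synchronized} if its components are proportional.

\medskip

\noindent The initial-value problem for \eqref{CNLS} is globally well-posed in $Y=H^1(\R;\mathbb C^N)$; see \cite{Caz}. The flow conserves the masses $\int|u_j|^2$, the momentum $\im\int\bar u\cdot u_x$ and the energy
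\[
\mathcal H(u)=\int\Big(|u_x|^2-\frac12\sum_{j,k}a_{jk}|u_j|^2|u_k|^2\Big)dx .
\]
A profile is \emph{normalized}, with masses $m\in(0,\infty)^N$, if it minimizes $\mathcal H$ under the constraints $\int|u_j|^2=m_j$. We use the following notion of stability.

\begin{definition}\label{def}
A profile $\Phi$ is asymptotically stable if for every $\epsilon>0$ there is $\delta>0$ with the following property. If $u$ solves \eqref{CNLS} and $\|u(0)-\Phi\|_Y<\delta$, then there are $C^1$ functions $\theta_j(t)$, $y(t)$, a number $c^+$, and a profile $\Phi^+$ with frequencies $\omega_j^+$, such that
\[
\sup_{t\ge0}\big\|\big(e^{-i\theta_j(t)}u_j(t,\cdot+y(t))\big)_j-\Phi\big\|_Y<\epsilon
\]
and, as $t\to\infty$, $\dot y\to2c^+$, $\dot\theta_j\to\omega_j^++(c^+)^2$ and
\[
e^{-i\theta_j(t)}u_j(t,x+y(t))\to e^{ic^+x}\Phi_j^+(x)\quad\text{locally uniformly in }x .
\]
\end{definition}

\noindent The convergence has to be local, because a small perturbation in $Y$ can contain small solitons, which never disperse.

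\medskip

\noindent For a single equation, orbital stability goes back to Cazenave and Lions \cite{CL} and Weinstein \cite{We}. Asymptotic stability on the line was first proved by Buslaev and Perelman \cite{BP}, for flat nonlinearities and under spectral assumptions. Collot and Germain \cite{CG} allowed cubic terms, again under spectral assumptions. For the cubic equation itself asymptotic stability holds in weighted spaces \cite{CP,LL} but fails in $H^1$. Results in $H^1$ for perturbations of the cubic equation are due to Martel \cite{Ma1,Ma2}, Rialland \cite{Ri}, and Cuccagna and Maeda \cite{CM}.

\medskip

\noindent We turn to what is known for systems. Orbital stability of synchronized waves was proved by Ohta \cite{Oh} for two components and by Nguyen and Wang \cite{NW1} for three. Stability of the set of normalized waves with independent masses was proved by Nguyen and Wang \cite{NW2} for two components and by Bhattarai \cite{Bh} for three; the latter paper is our starting point. Internal oscillations of vector solitons and their damping were studied by numerical and asymptotic methods in \cite{Ya,PY1}. The spectral stability of waves with one small component was analysed in \cite{PY2,YY}. For recent work on the stationary problem see \cite{CLWY,CGLW}. These results do not tell whether a perturbed wave settles down. We know of no earlier asymptotic stability theorem for a fully nontrivial wave of a non-integrable system of the form \eqref{CNLS}.

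\medskip

\noindent Our main result, Theorem~\ref{Main}, says that \emph{the normalized profile is asymptotically stable} in each of the following four situations. Here $\varepsilon_0>0$ is a small constant, $C_0$ is a large one, and
\[
\Lambda(\ell)=\{n(2\ell-n):\ n\in\mathbb N,\ 1\le n\le\ell\}.
\]
\begin{enumerate}
\item[(I)] \emph{One dominant component.} For $j<N$ define $\ell_j>0$ by $\ell_j(\ell_j+1)=2a_{jN}/a_{NN}$. No $\ell_j$ equals $1$, the sets $\Lambda(\ell_j)$ are pairwise disjoint, and $m_1+\dots+m_{N-1}<\varepsilon_0m_N$, where $\varepsilon_0=\varepsilon_0(A)$.
\item[(II)] \emph{Strong coupling.} The matrix $A$ is invertible with exactly one positive eigenvalue, and $m^*=4A^{-1}\mathbf 1$ has positive entries. The vector $m$ is not a multiple of $m^*$, and $|m-m^*|<\varepsilon_0(A)$.
\item[(III)] \emph{Near the Manakov system.} The vector $m$ lies in a compact subset $\mathcal K$ of $\{m_j>0,\ \sum m_j=4\}$, $|A-J|<\varepsilon_0(\mathcal K)$, and
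\[
|(Am)_j-(Am)_k|>C_0(\mathcal K)\,|A-J|^2\quad\text{for all }j\ne k .
\]
\item[(IV)] \emph{Two components, arbitrary masses.} Here $N=2$, $|A-J|<\varepsilon_0$ with an absolute constant, $a_{11}+a_{22}\le2a_{12}$, and $(Am)_1\ne(Am)_2$.
\end{enumerate}
The hypothesis on $A$ in (I) holds for almost every matrix. It always holds if $a_{jN}<a_{NN}$ for $j<N$. For $N=2$ it holds, after relabelling, unless $A$ is a multiple of $J$. Situation (II) contains the model of wavelength-division multiplexing, $a_{jj}=1$ and $a_{jk}=2$, with any number of channels. If $A=J+\varepsilon B$ and $B$ has distinct rows, then the masses left out in (III) form a subset of $\mathcal K$ of measure $O(|\varepsilon|)$.

\medskip

\noindent The ray of masses left out in (II) and in (IV) carries synchronized waves, and these are never asymptotically stable. Thus (IV) decides the question for the whole two-parameter family. We do not treat every pair $(A,m)$, nor the non-cubic powers allowed in \cite{Bh}. In particular, weakly coupled waves with nearly equal frequencies can have internal modes \cite{Ya,PY1}, and we prove nothing about such waves.

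\medskip

\noindent The proof has two parts. Theorem~\ref{criterion} derives asymptotic stability from coercivity of the energy and the absence of nonzero eigenvalues and threshold resonances of the linearized equation. It uses the virial estimate of Kowalczyk, Martel and Mu\~noz \cite{KMM}, as in \cite{Ma1}, and the idea of Cuccagna and Maeda \cite{CM} of combining it with a smoothing estimate. We obtain the latter from an elementary bound for compactly supported functions, which handles the $N$ different thresholds at once.

\medskip

\noindent The main part is the verification of the spectral condition in Section~\ref{SecModes}. For a single equation, a perturbation may turn the threshold resonance of the cubic soliton into an eigenvalue. For a vector soliton the resonance is shared by several components. In (II)--(IV) we show that it survives a perturbation of size $\varepsilon$ only if the frequencies of those components agree up to $O(\varepsilon^2)$. In (I) we show by exact computation that the excited states of the small components radiate and that the resonance disappears.

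\medskip

\noindent{\bf Notation.} Integrals without limits are over $\R$. We write $|\cdot|_p$ for the $L^p$ norm, $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\operatorname{Re}\int\bar f\cdot g$, and $\|f\|_\gamma=\|e^{-\gamma|x|}f\|$. The standard basis of $\R^N$ is $\mathbf e_j$, and $\partial=d/dx$. We put
\[
Q=\sqrt2\sech x,\qquad H=-\partial^2+1-Q^2,\qquad L=-\partial^2+1-3Q^2,
\]
so that $HQ=0$, $\int Q^2=4$ and $\int Q^4=16/3$. For $\ell>0$ we put
\[
h_\ell=-\partial^2+\ell^2-\ell(\ell+1)\sech^2x .
\]
This operator is nonnegative, and $h_\ell\sech^\ell=0$. Constants $C$ may change from line to line.

\section{The Variational Problem}

\noindent The scalings $u\mapsto ru(r^2t,rx)$ and $(u,A)\mapsto(ru,r^{-2}A)$ allow us to multiply $A$ and $m$ by independent positive constants. They preserve all the properties studied below. For $m\in[0,\infty)^N$ let $E(A,m)$ be the infimum of $\mathcal H$ at masses $m$. The following lemma is standard; for $N\le3$ the existence of minimizers is in \cite{NW2,Bh}.

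\begin{lem}\label{exist}
For $m\in(0,\infty)^N$ minimizers exist, and each is a profile up to a translation and constant phases. Let $(A^n,m^n)\to(A^*,m^*)$, where $A^*$ has positive entries and $m^*\in[0,\infty)^N$. Then any sequence of corresponding normalized profiles has a subsequence converging in $Y$ to a minimizer for $(A^*,m^*)$.
\end{lem}
\begin{pf}
Symmetric decreasing rearrangement of the components does not increase $\mathcal H$. Take nonnegative symmetric decreasing $u^n$ with masses $m^n$ and energies $E(A^n,m^n)+o(1)$. They are bounded in $Y$ by the Gagliardo--Nirenberg inequality. So a subsequence converges, weakly in $Y$ and strongly in $L^4$, to some $u$ with masses $m'\le m^*$. As $E$ is upper semicontinuous, $\mathcal H(u)\le E(A^*,m^*)$. Now $E$ is subadditive in $m$, and negative for $m\ne0$ by scaling. If $m'\ne m^*$, we get the contradiction
\[
E(A^*,m^*)\le E(A^*,m')+E(A^*,m^*-m')<\mathcal H(u).
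\]
Hence $u$ is a minimizer and the convergence is strong. A constant sequence of parameters gives existence.

If $u$ is a minimizer, so are $(|u_j|)_j$ and its rearrangement. They solve \eqref{ODE}, hence are positive and real analytic, and the phases of the $u_j$ are constant. By the equality case of the P\'olya--Szeg\H{o} inequality \cite{BZ}, each $|u_j|$ is a translate of its rearrangement. Equality in the terms $\int|u_j|^2|u_k|^2$ forces a common centre. In particular normalized profiles are symmetric decreasing, and the first paragraph applies to them.
\end{pf}

\noindent To allow vanishing masses we write $\Phi_j=\sqrt{m_j}\,\psi_j$, so that \eqref{ODE} becomes
\begin{equation}\label{psi}
-\psi_j''+\omega_j\psi_j=\Big(\sum_ka_{jk}m_k\psi_k^2\Big)\psi_j,\qquad\|\psi_j\|^2=1 .
\end{equation}
Define
\[
H_j=-\partial^2+\omega_j-P_j,\quad G=(a_{jk}\Phi_j\Phi_k),\quad L_-=\diag(H_j),\quad L_+=L_--2G .
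\]
If $\psi_j>0$, then $0$ is the simple lowest eigenvalue of $H_j$. Moreover
\begin{equation}\label{kernel}
L_-(\Phi_j\mathbf e_j)=0,\qquad L_-(x\Phi)=-2\Phi',\qquad L_+\Phi'=0 .
\end{equation}
We call the solution \emph{coercive} if, for some $c_0>0$ and all real $p\in Y$,
\begin{equation}\label{coer}
\langle L_+p,p\rangle\ge c_0\|p\|_Y^2\quad\text{whenever }\langle p,x\Phi\rangle=0\text{ and }\langle p_j,\psi_j\rangle=0\text{ for all }j .
\end{equation}

\begin{lem}\label{branch}
Let $(\psi^*,\omega^*)$ be a coercive, even, positive solution of \eqref{psi} for $(A^*,m^*)$, where $m^*\in[0,\infty)^N$. Fix $\gamma\in(0,1)$ with $16\gamma^2<\min\omega_j^*$. For $(A,m)$ near $(A^*,m^*)$ there is exactly one even solution $(\psi,\omega)$ near $(\psi^*,\omega^*)$ in $H^2\times\R^N$. It is positive, and $(\cosh(4\gamma x)\psi,\omega)\in H^2\times\R^N$ depends smoothly on $(A,m)$. For $m\in[0,\infty)^N$ it is coercive, with a uniform constant.
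\end{lem}
\begin{pf}
The linearization of \eqref{psi} in $(\psi,\omega)$ is Fredholm of index zero on even functions, with or without the weight. Let $(\dot\psi,\dot\omega)$ be in its kernel, and put $p_j=\sqrt{m_j^*}\,\dot\psi_j$. Then $p$ satisfies the orthogonality conditions in \eqref{coer}, and $(L_+p)_j=-\dot\omega_j\Phi_j^*$. Hence $p=0$. The linearized equations reduce to $H_j\dot\psi_j=-\dot\omega_j\psi_j^*$ and $\langle\dot\psi_j,\psi_j^*\rangle=0$, so $\dot\omega=0$ and $\dot\psi=0$. The implicit function theorem therefore applies in both spaces.

The eigenvalue $-\omega_j$ of $-\partial^2-P_j$ remains the lowest one, so $\psi_j>0$. Finally, \eqref{coer} is equivalent to the coercivity on all of $Y$ of
$\langle L_+p,p\rangle+C\langle p,x\Phi\rangle^2+C\sum_j\langle p_j,\psi_j\rangle^2$ for large $C$. This property is stable under perturbation.
\end{pf}

\noindent We use two types of \emph{reference pairs} $(A^*,m^*)$.
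\begin{enumerate}
\item[(D)] $a_{NN}^*=1$ and $m^*=4\mathbf e_N$. Then $\Phi^*=Q\mathbf e_N$ and $\omega_N^*=1$. For $j<N$ we have $\omega_j^*=\ell_j^2$, and $\psi_j^*$ is a multiple of $\sech^{\ell_j}$, where $\ell_j(\ell_j+1)=2a_{jN}^*$.
\item[(S)] $A^*$ has exactly one positive eigenvalue, $m^*\in(0,\infty)^N$, and $A^*m^*=4\cdot\mathbf 1$. Then $\Phi^*=bQ$ with $b_j=\frac12\sqrt{m_j^*}$, and $\omega_j^*=1$, $\psi_j^*=Q/2$.
\end{enumerate}
In case (S) we have $G=Q^2\Gamma$, where $\Gamma=(a_{jk}^*b_jb_k)$ and $\Gamma b=b$. Since $\Gamma$ is congruent to $A^*$, its other eigenvalues are nonpositive. They are negative if $A^*$ is invertible.

\begin{lem}\label{ref}
At a reference pair the solution above is coercive. For nearby $(A,m)$ with positive masses, the normalized profile is unique and is the solution given by Lemma~\ref{branch}.
\end{lem}
\begin{pf}
By \cite{We}, $L$ is coercive on $\{Q,xQ\}^\perp$. In case (D), $L_+$ is the direct sum of $L$ and the $h_{\ell_j}$. In case (S), diagonalizing $\Gamma$ splits $L_+$ into $L$ and operators $H-2\tau Q^2\ge H$, where $\tau\le0$. This gives \eqref{coer}.

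Next, $\Phi^*$ is the only even nonnegative minimizer. In case (D) this is the scalar result \cite{CL}. In case (S) the reversed Cauchy--Schwarz inequality gives
\[
\rho\cdot A^*\rho\le\frac{(\rho\cdot A^*m^*)^2}{m^*\cdot A^*m^*}=\frac{(\sum_j\rho_j)^2}{|b|^2},\qquad\rho\in\R^N .
\]
So $\mathcal H(u)$ is at least $|b|^2$ times the scalar energy of $|u|/|b|$, a function of mass $4$. An even minimizer must then have $|u|=|b|Q$ and $u/|u|$ constant, and the masses give $u=bQ$.

By Lemma~\ref{exist}, normalized profiles tend to $\Phi^*$ as $(A,m)\to(A^*,m^*)$. Thus $P_j\to P_j^*$ uniformly. Since $\psi_j$ is the ground state of $-\partial^2-P_j$, we get $(\psi,\omega)\to(\psi^*,\omega^*)$ in $H^2\times\R^N$, and Lemma~\ref{branch} applies.
\end{pf}

\section{The Linearized Problem}

\noindent The linearization of \eqref{CNLS} at a profile is $iv_t=\mathcal Lv$, where
\[
\mathcal Lv=L_+\operatorname{Re}v+iL_-\im v=(L_--G)v-G\bar v .
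\]
Solutions $v=e^{-i\lambda t}f+e^{i\lambda t}\bar g$ lead to the system
\begin{equation}\label{mode}
(H_j-\lambda)f_j=(H_j+\lambda)g_j=(G(f+g))_j,\qquad j=1,\dots,N .
\end{equation}
We always write $X=(f,g)$, $X_j=(f_j,g_j)$, $p=f+g$ and $q=f-g$. Then \eqref{mode} is equivalent to $L_+p=\lambda q$, $L_-q=\lambda p$. It is also equivalent to $-X''+D_\lambda X=VX$, where, with $P=\diag(P_j)$,
\[
D_\lambda=\begin{pmatrix}\diag(\omega_j-\lambda)&0\\0&\diag(\omega_j+\lambda)\end{pmatrix},\qquad
V=\begin{pmatrix}P+G&G\\G&P+G\end{pmatrix}.
\]
A function is \emph{tame} if it is bounded and its derivative lies in $L^2$. A \emph{trapped mode} is a nonzero tame solution of \eqref{mode} with $\lambda>0$. This notion covers internal modes, embedded eigenvalues, and resonances at each threshold $\lambda=\omega_j$.

\begin{lem}\label{scalar}
Let $\mu\in\R$, $\mu_+=\max(\mu,0)$, and let $f$ be a tame solution of $-f''+\mu f=F\in L^1$. Then
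\begin{equation}\label{sc}
|f'|_\infty+|\mu|^{1/2}|f|_\infty\le2|F|_1,\qquad|f'(x)+\sqrt{\mu_+}\,f(x)|\le\int_x^\infty|F| .
\end{equation}
If $\mu<0$, then also $|f(x)|\le\int_x^\infty(s-x)|F(s)|\,ds$.
\end{lem}
\begin{pf}
If $\mu=\nu^2$ with $\nu>0$, then $f=(2\nu)^{-1}e^{-\nu|\cdot|}*F$. If $\mu=-k^2<0$, then $f(x)=-k^{-1}\int_x^\infty\sin(k(s-x))F(s)\,ds$. If $\mu=0$, then $f'(x)=\int_x^\infty F$. In each case tameness excludes an additional homogeneous term. The estimates follow from these formulas.
\end{pf}

\noindent In the next lemma the potentials need not be symmetric matrices. This will allow us to rescale components.

\begin{lem}\label{compact}
Let $X_n$ be tame solutions of $-X_n''+D_nX_n=V_nX_n+F_n$, where the $D_n$ are real constant diagonal matrices. Assume that $|V_n|\le Ce^{-4\gamma|x|}$, $V_n\to V$ pointwise, $|F_n|_1\to0$, and $\|X_n\|_\gamma$ has a finite positive limit.
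\begin{enumerate}
\item[(i)] We have $|X_n|\le C(1+|x|)$. The diagonal entries of $D_n$ cannot all tend to $\pm\infty$.
\item[(ii)] If $D_n\to D$, a subsequence converges locally uniformly to a nonzero tame solution $X$ of $-X''+DX=VX$. The derivative $X'$ decays exponentially, and so does each component of $X$ whose entry in $D$ is nonzero.
\item[(iii)] In (ii), let $F_n=0$. Suppose that a component $f_n$ of $X_n$ has entry $\mu_n\to0$, and that its limit satisfies $f(+\infty)=1$. Then $\mu_n\ge0$ for large $n$, and
\[
\int_0^\infty\mu_nf_nf\,dx=(1+o(1))\sqrt{\mu_n}\,.
\]
\end{enumerate}
\end{lem}
\begin{pf}
The right-hand sides are bounded in $L^1$. By \eqref{sc}, $X_n'$ is uniformly bounded, and a component whose entry tends to $\pm\infty$ tends to zero uniformly. This gives (i).

In (ii), a subsequence converges locally uniformly, and by the equation locally in $C^1$. The limit is nonzero by dominated convergence. By \eqref{sc}, a component $f$ of $X$ with entry $\mu$ satisfies $|f'+\sqrt{\mu_+}f|\le Ce^{-3\gamma x}$ for $x\ge0$. Hence $f$ is bounded and $f'$ decays exponentially, as does $f$ if $\mu>0$. The same holds for $x\le0$, so $X$ is tame. If $\mu<0$, the last assertion of Lemma~\ref{scalar} gives the decay of $f$.

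In (iii), $\mu_n<0$ implies $|f_n|\le Ce^{-3\gamma x}$ for $x\ge0$. Since $f(+\infty)=1$, this happens only finitely often. Put $\nu_n=\sqrt{\mu_n}$. Integrating $|f_n'+\nu_nf_n|\le Ce^{-3\gamma x}$ gives
\[
f_n=c_ne^{-\nu_nx}+O(e^{-3\gamma x})
\]
uniformly in $n$. Letting $n\to\infty$ and then $x\to\infty$ shows that $c_n\to1$ and $f=1+O(e^{-3\gamma x})$. The integral is therefore $c_n\nu_n+O(\nu_n^2)$.
\end{pf}

\noindent Applied to a constant sequence, (ii) gives the stated decay for every tame solution of \eqref{mode}. By the equation, its higher derivatives decay exponentially too.

\medskip

\noindent Let $\Phi$ be a coercive profile. By Lemma~\ref{branch} it belongs to a smooth family $\Phi_m$, and
\begin{equation}\label{dm}
\langle\partial_{m_j}\Phi,\Phi_k\mathbf e_k\rangle=\tfrac12\delta_{jk},\qquad
L_+\partial_{m_j}\Phi=-\sum_k(\partial_{m_j}\omega_k)\Phi_k\mathbf e_k .
\end{equation}
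Let $\Pi X$ be the vector with entries $\int\Phi_jp_j$, $\int x\Phi\cdot p$ and $\int\partial_{m_j}\Phi\cdot q$.

\begin{lem}\label{apriori}
If $\Phi$ is coercive and has no trapped mode, then
\[
\|X\|_\gamma\le C\,|-X''+D_\lambda X-VX|_1+C\,|\Pi X|
\]
for all $\lambda\in\R$ and all compactly supported $X\in H^2(\R;\mathbb C^{2N})$.
\end{lem}
\begin{pf}
Otherwise there are $\lambda_n$ and $X_n$ with $\|X_n\|_\gamma=1$ for which both terms on the right tend to zero. By Lemma~\ref{compact} we may assume $\lambda_n\to\lambda\in\R$, and we obtain a nonzero tame solution $X$ of \eqref{mode} with $\Pi X=0$. Exchanging $f$ and $g$ reverses the sign of $\lambda$, so the hypothesis forces $\lambda=0$. Then $X\in H^2$ and $L_+p=L_-q=0$. Now \eqref{coer} gives $p=0$. Also $q$ is a combination of the $\Phi_j\mathbf e_j$, so $q=0$ by \eqref{dm}. This is a contradiction.
\end{pf}

\noindent At a reference pair, \eqref{mode} splits into model problems. The first is the classical P\"oschl--Teller equation $h_\ell\phi=\lambda\phi$. For $\lambda>0$ it has a nonzero tame solution exactly when $\lambda\in\Lambda(\ell)$. These are its positive eigenvalues, together with the threshold resonance $\lambda=\ell^2$ when $\ell$ is an integer. The solution is unique up to a factor, since the Wronskian of two tame solutions is a constant in $L^2$. The second model problem is
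\begin{equation}\label{model}
(H-\lambda)f=(H+\lambda)g=\tau Q^2(f+g).
\end{equation}
With $S=\partial+\tanh x$ we have $S^*S=H$ and $SS^*=1-\partial^2$. We also use the identity of \cite{CGNT} (see \cite{Ma1})
\begin{equation}\label{conj}
S^2LH=(1-\partial^2)^2S^2 .
\end{equation}

\begin{lem}\label{models}
Consider nonzero tame solutions of \eqref{model} with $\lambda>0$. If $\tau=1$, then $\lambda=1$ and the solution is a multiple of $\Xe=(1-\frac12Q^2,-\frac12Q^2)$. If $\tau=0$, then $\lambda=1$ and it is a multiple of $\Xo=(\tanh x,0)$. If $\tau<0$, there is none.
\end{lem}
\begin{pf}
We may take $f,g$ real. The case $\tau=0$ is the P\"oschl--Teller problem with $\ell=1$.

Let $\tau=1$. Then $LHq=\lambda^2q$, so $\eta=S^2q$ is a tame solution of $(1-\partial^2)^2\eta=\lambda^2\eta$. Thus $\eta$ is constant, and it vanishes unless $\lambda=1$. If $\eta=0$, then $q\in\operatorname{span}\{Q,xQ\}$, so $LHq=0$ and $q=p=0$. For $\lambda=1$ the pair $q=1$, $p=1-Q^2$ is a solution, and it corresponds to $\Xe$.

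Let $\tau<0$ and $\lambda\le1$. The function $z=Sq$ satisfies $S^*z=\lambda p$ and $(1-\partial^2)^2z-2\tau SQ^2S^*z=\lambda^2z$. Multiplying by $z$ gives
\[
\int\big(z''^2+2z'^2+(1-\lambda^2)z^2-2\tau\lambda^2Q^2p^2\big)=0 .
\]
Hence $p=0$, and then $q=0$.

Let $\tau<0$ and $\lambda>1$. We use a sign argument; compare \cite{LY}. The solution decays. By Levinson's theorem on asymptotic integration, after multiplication by a constant, $g\sim e^{-\sqrt{1+\lambda}\,x}$ and $f=o(g)$ as $x\to+\infty$. So $p$ and $r=-q$ are positive near $+\infty$. They satisfy
\[
\big(Q^2(p/Q)'\big)'=Q(\lambda r-2\tau Q^2p),\qquad\big(Q^2(r/Q)'\big)'=\lambda Qp .
\]
On any interval $(x_0,\infty)$ where $p,r>0$, integration from $+\infty$ shows that $p/Q$ and $r/Q$ decrease. Hence $p,r>0$ on $\R$. This contradicts $\lambda\int Qp=\int qHQ=0$.
\end{pf}

\section{Nonexistence of Trapped Modes}\label{SecModes}

\noindent We begin with two computations, which are needed in situation (I).

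\begin{lem}\label{FGR}
Let $k\ge0$, and let $\phi\ne0$ solve $h_\ell\phi=(1+k^2)\phi$. Assume either {\rm(a)} $\ell>1$ and $\phi$ is tame, or {\rm(b)} $\ell<1$, $k=0$ and $\phi$ is even. Then
\[
I:=\int\phi\,\sech^\ell x\,\big(e^{ikx}\sech x\big)''\,dx\ne0 .
\]
\end{lem}
\begin{pf}
In both cases $\phi$ and $\phi'$ are bounded. The function $\varphi=\phi\sech^{\ell+1}x$ solves
\begin{equation}\label{jacobi}
\varphi''+2(\ell+1)\tanh x\;\varphi'+(2\ell+2+k^2)\varphi=0 .
\end{equation}
Integrating against $e^{ikx}$ gives $\int\varphi\,(e^{ikx}\tanh x)'=\int\varphi\,e^{ikx}$. Since
\[
\cosh x\,(e^{ikx}\sech x)''=(1-k^2)e^{ikx}-2(e^{ikx}\tanh x)',
\]
we obtain $I=-(1+k^2)\int\varphi\,e^{ikx}$.

In case (a), $1+k^2=n(2\ell-n)$ for an integer $1\le n\le\ell$, so $k>0$. With $r=2\ell+1-n$, equation \eqref{jacobi} reads
\begin{equation}\label{jacobi2}
e^x(\partial+n+1)(\partial+r)\varphi+e^{-x}(\partial-n-1)(\partial-r)\varphi=0 .
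\end{equation}
Let $\pi_n(z)=\prod_{j=0}^{n-1}(z+n-1-2j)$. Then
\[
e^{\pm x}\big(\partial\pm(n+1)\big)\pi_n(\partial)=\pi_{n+1}(\partial)e^{\pm x},\qquad
\big[e^x(\partial+r)+e^{-x}(\partial-r)\big]\sech^r=0 .
\]
Hence $\pi_n(\partial)\sech^r$ solves \eqref{jacobi2}. Its product with $\cosh^{\ell+1}$ is $\sech^{\ell-n}$ times a polynomial in $\tanh$, and so is tame. By uniqueness, $\varphi$ is a nonzero multiple of $\pi_n(\partial)\sech^r$. Therefore $I$ is a nonzero multiple of
\[
\pi_n(-ik)\int e^{ikx}\sech^rx\,dx=\pi_n(-ik)\,\frac{2^{r-1}}{\Gamma(r)}\,\Big|\Gamma\Big(\frac{r+ik}2\Big)\Big|^2 ,
\]
where $\Gamma(\cdot)$ is Euler's function. This is not zero, because the roots of $\pi_n$ are real.

In case (b) put $I_r=\int\phi\sech^r$ for $r>0$, so that $I=-I_{\ell+1}$. Testing the equation with $\sech^r$ gives
\[
(r^2+1-\ell^2)I_r=\big(r(r+1)-\ell(\ell+1)\big)I_{r+2}.
\]
If $I_{\ell+1}=0$, then $I_r=0$ along a sequence $r\to\infty$. Since $I_r/\int\sech^r\to\phi(0)$, we get $\phi(0)=0$. This is impossible for a nonzero even solution.
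\end{pf}

\begin{lem}\label{sign}
Let $\ell>1$, $\beta=\frac12\ell(\ell+1)$, $s=\sech^2x$, and $\psi=c\sech^\ell$ with $\|\psi\|=1$. Then
\[
K(\ell):=\beta\int\psi^2\,(2-16s+12s^2-4xs')+4\beta^2\big\langle\psi Q'',h_\ell(h_\ell^2-1)^{-1}\psi Q''\big\rangle
\]
satisfies $K(\ell)\le-\ell(\ell-1)$.
\end{lem}
\begin{pf}
Put $d=(2\ell+1)(2\ell+3)$. Integration by parts gives
\[
\int\psi^2s=\frac{2\ell}{2\ell+1},\qquad\int\psi^2s^2=\frac{4\ell(\ell+1)}d,\qquad\int\psi^2xs'=-\frac1{\ell+1}\int\psi^2s .
\]
So the first term of $K(\ell)$ equals $-\ell(4\ell^3+12\ell^2+\ell-3)/d$.

For the second term write $h_\ell=T^*T$ with $T=\partial+\ell\tanh x$. The operator $M=TT^*=-\partial^2+\ell^2-\ell(\ell-1)s$ has ground state $\sech^{\ell-1}$, so $M\ge2\ell-1>1$. In particular $h_\ell^2-1$ is invertible, and
\[
h_\ell(h_\ell^2-1)^{-1}=T^*(M^2-1)^{-1}T .
\]
The functions $t_r=\sech^rx\tanh x$ satisfy $t_r''=r^2t_r-(r+1)(r+2)t_{r+2}$. Hence
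\[
(M-2\ell+1)t_{\ell-1}=2\ell\,t_{\ell+1},\qquad(M+\ell)t_{\ell+1}=(\ell+1)(6t_{\ell+3}-t_{\ell+1}).
\]
Since $T(\psi Q'')=\psi Q'''=\sqrt2\,c\,(6t_{\ell+3}-t_{\ell+1})$, it follows that
\[
4\beta\,T(\psi Q'')=\sqrt2\,c\,(M+\ell)(M-2\ell+1)t_{\ell-1}.
\]
For $z>0$ we have
\[
(z+\ell)^2(z-2\ell+1)=z^3+z^2-(3\ell^2-2\ell)z-\ell^2(2\ell-1)\le(z+1)(z^2-1).
\]
By the spectral theorem and $M-2\ell+1\ge0$, the second term is at most
\[
\frac{c^2}2\big\langle(M+1)t_{\ell-1},(M-2\ell+1)t_{\ell-1}\big\rangle=2\ell^2\int\psi^2(1-s^2)=\frac{2\ell^2(4\ell+3)}d .
\]
Adding the two terms gives $K(\ell)\le-\ell(4\ell^3+4\ell^2-5\ell-3)/d=-\ell(\ell-1)$.
\end{pf}

\noindent The remaining arguments of this section are by contradiction. Each concerns a sequence of pairs $(A,m)$ that converges to a reference pair and whose normalized profiles have trapped modes $(\lambda,X)$. We omit the index of the sequence and pass to subsequences freely. Since $V$ is real and even, we take $X$ real and either even or odd. For profiles and potentials, $O(\cdot)$ refers to the norm $|e^{4\gamma|x|}\cdot|_\infty$.

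\begin{lem}\label{lambda}
Along a subsequence, $\lambda\to\lambda_*\in(0,\infty)$.
\end{lem}
\begin{pf}
Lemma~\ref{compact}(i) bounds $\lambda$ from above. If $\lambda<\min\omega_j$, then $X$ decays exponentially. By \eqref{kernel},
\[
\lambda\langle p_j,\psi_j\rangle=\langle q_j,H_j\psi_j\rangle=0,\qquad\lambda^2\langle p,x\Phi\rangle=\langle p,L_+L_-(x\Phi)\rangle=0 .
\]
The inverse of $L_-$ on the orthogonal complement of its kernel is uniformly bounded. Hence
\[
c_0\|p\|^2\le\langle L_+p,p\rangle=\lambda^2\langle L_-^{-1}p,p\rangle\le C\lambda^2\|p\|^2 .
\]
Since $p\ne0$, this bounds $\lambda$ from below.
\end{pf}

\begin{lem}\label{caseI}
If $\varepsilon_0$ is small, there is no trapped mode in situation {\rm(I)}.
\end{lem}
\begin{pf}
Scale so that $a_{NN}=1$ and $m_N=4$. Suppose that trapped modes exist while $\varepsilon=\sum_{j<N}m_j\to0$. By Lemma~\ref{branch}, $\omega_N=1+O(\varepsilon)$. After a further scaling we may assume that $\omega_N=1$ and $m_N=4+O(\varepsilon)$. Then $\Phi_N=Q+O(\varepsilon)$ and $\psi_j=\psi_j^*+O(\varepsilon)$.

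\smallskip

\emph{Case 1: $\lambda_*\in\Lambda(\ell_j)$ for some $j<N$.} Then $\ell_j>1$ and $\lambda_*=1+k^2$ with $k>0$. Replace $X_j$ by $\sqrt{m_j}X_j$, keep the other components, and normalize the result in $\|\cdot\|_\gamma$. The coefficients of the new system converge. So Lemma~\ref{compact} yields a nonzero tame solution of
\begin{gather*}
(h_{\ell_l}-\lambda_*)f_l=(h_{\ell_l}+\lambda_*)g_l=0\qquad(l<N),\\
Lp_N-\lambda_*q_N=2a_{jN}Q\psi_j^*p_j,\qquad Hq_N=\lambda_*p_N .
\end{gather*}
All $g_l$ with $l<N$ vanish. By disjointness, $f_l=0$ for $l\ne j,N$. If $f_j=0$ as well, Lemma~\ref{models} gives $X_N=0$, which is impossible. Hence $f_j\ne0$.

By the adjoint of \eqref{conj}, the bounded function
$\sigma=(S^*)^2e^{ikx}=Q^{-1}(Qe^{ikx})''$
satisfies $HL\sigma=\lambda_*^2\sigma$. Since $\lambda_*>1$, the pair $X_N$ decays exponentially. Therefore
\[
2\lambda_*a_{jN}\int\psi_j^*f_j\,(Qe^{ikx})''=\int\sigma\,(LH-\lambda_*^2)q_N=0 .
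\]
This contradicts Lemma~\ref{FGR}(a).

\smallskip

\emph{Case 2: $\lambda_*$ lies in no $\Lambda(\ell_j)$.} Put $\hat X_j=X_j/\sqrt{m_j}$ for $j<N$ and $\hat X_N=X_N$, and normalize $\hat X$. The coefficients again converge. In the limit, $\hat X_N$ solves \eqref{model} with $\tau=1$, and
\begin{equation}\label{forced}
(h_{\ell_j}-\lambda_*)\hat f_j=(h_{\ell_j}+\lambda_*)\hat g_j=a_{jN}\psi_j^*Q\hat p_N\qquad(j<N).
\end{equation}
If the limit of $\hat X_N$ were zero, all components would vanish in the limit. So $\lambda_*=1$, and we may assume $X_N\to\Xe$. That is, $p_N\to\pe:=1-Q^2$ and $q_N\to1$. Note that $Q\pe=Q''$.

Suppose that some $\ell_j<1$. Then the limit $\hat f_j$ decays exponentially. Testing \eqref{forced} with an even solution of $h_{\ell_j}\phi=\phi$ contradicts Lemma~\ref{FGR}(b). Hence all $\ell_j>1$, and
\begin{equation}\label{phat}
\hat p_j\to2a_{jN}\,h_{\ell_j}(h_{\ell_j}^2-1)^{-1}\psi_j^*Q'' .
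\end{equation}
Return to the sequence. Multiply $(L_+p)_N=\lambda q_N$ by $\pe$, add $H_Nq_N=\lambda p_N$, and integrate. Since $L\pe=1$ and $H1=\pe$, we get
\begin{equation}\label{greenI}
\begin{aligned}
\int(1-\lambda)(p_N+q_N\pe)={}&\int(\Phi_N^2-Q^2)(3p_N\pe+q_N)\\
&+\sum_{j<N}a_{jN}m_j\int\big[\psi_j^2(p_N\pe+q_N)+2\psi_j\hat p_j\Phi_N\pe\big].
\end{aligned}
\end{equation}
Here $p_N+q_N\pe=2(1-\frac12Q^2)f_N+Q^2g_N$. By Lemma~\ref{compact}(iii), eventually $\lambda\le1$ and the left side equals $(4+o(1))\sqrt{1-\lambda}\ge0$.

To evaluate the right side, observe that \eqref{ODE} gives
\[
L(\Phi_N-Q)=\sum_{j<N}a_{jN}m_j(\psi_j^*)^2Q+O(\varepsilon^2).
\]
We have $LQ=-2Q^3$, $L(Q+xQ')=-2Q$ and $LQ^3=3Q^5-8Q^3$. So the function $W=2Q^3-6Q-4xQ'$ satisfies $LW=2Q(3\pe^2+1)$. The first integral on the right of \eqref{greenI} is therefore
\[
\int(\Phi_N-Q)\,LW+o(\varepsilon)=\sum_{j<N}a_{jN}m_j\int(\psi_j^*)^2QW+o(\varepsilon).
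\]
Moreover $QW+\pe^2+1=2-16s+12s^2-4xs'$, where $s=\sech^2x$. By \eqref{phat}, the right side of \eqref{greenI} equals $\sum_{j<N}m_jK(\ell_j)+o(\varepsilon)$. This is negative by Lemma~\ref{sign}, a contradiction.
\end{pf}

\noindent In the other situations we compare $(A,m)$ with a pair $(\tilde A,\tilde m)$ of type (S). This pair may vary along the sequence, and it has the same limit as $(A,m)$. Let $bQ$ be its profile, and let $\Gamma$ and $\tilde V$ be the associated matrices. We use a test function $X^\sharp$ of one of two kinds:
\[
\text{(e)}\quad X^\sharp_j=\xi_j\Xe,\ \ \xi=b;\qquad\qquad\text{(o)}\quad X^\sharp_j=\xi_j\Xo,\ \ \Gamma\xi=\tau\xi,\ \ \tau\le0 .
\]
The set $\mathcal J=\{j:\xi_j\ne0\}$ is assumed to be constant along the sequence.

\begin{lem}\label{green}
Suppose that $\omega\to\mathbf 1$ and $\lambda\to1$. Suppose that Lemma~\ref{compact} applies after each $X_j$ with $j\in\mathcal J$ is divided by $\xi_j$, and that these quotients converge to $\Xe$ in case {\rm(e)} and to $\Xo$ in case {\rm(o)}. Then eventually $\lambda\le\omega_j$ for $j\in\mathcal J$, and the numbers $\nu_j=\sqrt{\omega_j-\lambda}$ satisfy
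\begin{equation}\label{key}
\sum_{j\in\mathcal J}\xi_j^2\nu_j\le\int X^\sharp\cdot(V-\tilde V)X+C\sum_j\xi_j^2|\omega_j-1| .
\end{equation}
In case {\rm(o)} the last sum may be omitted.
\end{lem}
\begin{pf}
In case (e), $X^\sharp=(f^\sharp,g^\sharp)$ solves \eqref{mode} for the profile $bQ$ with $\lambda=1$. In case (o) it solves the same equations with the term containing $G$ removed. Multiplying the equation for $X$ by $X^\sharp$ and integrating by parts, we obtain
\[
\sum_j\int\big[(\omega_j-\lambda)f_jf_j^\sharp+(\omega_j+\lambda-2)g_jg_j^\sharp\big]=\int X^\sharp\cdot(V-\tilde V)X+\mathcal T .
\]
Here $\mathcal T=0$ in case (e). In case (o), $\mathcal T=\tau\int Q^2\tanh x\;\xi\cdot p$, which is eventually nonpositive.

By Lemma~\ref{compact}(iii), for $j\in\mathcal J$ we have $\lambda\le\omega_j$, and the term with $f_j$ equals $(2+o(1))\xi_j^2\nu_j$. The term with $g_j$ vanishes in case (o). In case (e) it is $\xi_j^2\,O(|\omega_j-1|+\nu_j^2)$. Since $\nu_j\to0$, \eqref{key} follows.
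\end{pf}

\noindent We also need the following consequence of \eqref{psi}:
\begin{equation}\label{detune}
(\omega_j-\omega_k)\int\psi_j\psi_k=\sum_l(a_{jl}-a_{kl})m_l\int\psi_l^2\psi_j\psi_k .
\end{equation}

\begin{lem}\label{caseII}
If $\varepsilon_0$ is small and $C_0$ is large, there is no trapped mode in situations {\rm(II)} and {\rm(III)}.
\end{lem}
\begin{pf}
(II) Let $m\to m^*$, and scale so that $\omega_1=1$. Then $\varepsilon=|m-m^*|$ is positive and tends to zero. At $m^*$ the operator $L_+$ splits into $L$ and positive operators, so it has no even kernel. By \eqref{dm}, the derivative of $m\mapsto\omega$ is then invertible at $m^*$. Hence $\varepsilon\le C\max_j|\omega_j-\omega_1|$.

Take $(\tilde A,\tilde m)=(A,m^*)$. By Lemmas~\ref{compact} and \ref{models}, $\lambda_*=1$ and, after normalization, $X_j\to b_j\Xe$. Since $V-\tilde V=O(\varepsilon)$, Lemma~\ref{green} gives $\nu_j\le C\varepsilon$ for all $j$. Thus $|\omega_j-\omega_1|=|\nu_j^2-\nu_1^2|\le C\varepsilon^2$, a contradiction.

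(III) Let $\varepsilon=|A-J|\to0$ and $m\to m^*\in\mathcal K$, and suppose that
\begin{equation}\label{large}
\varepsilon^{-2}\min_{j\ne k}|(Am)_j-(Am)_k|\to\infty .
\end{equation}
Take $(\tilde A,\tilde m)=(J,m)$, so that $\Gamma=bb^T$, and let $b^*=\lim b$. By Lemmas~\ref{compact} and \ref{models}, $\lambda_*=1$. If $X$ is even, we may assume $X_j\to b_j^*\Xe$, and we take $\xi=b$. If $X$ is odd, then $X_j\to\xi_j^*\Xo$ with $0\ne\xi^*\perp b^*$. In that case we take $\xi_j=\xi_j^*b_j^*/b_j$, so that $\Gamma\xi=0$.

In both cases $\mathcal J$ contains two distinct indices $j,k$. As before, Lemma~\ref{green} gives $|\omega_j-\omega_k|\le C\varepsilon^2$. On the other hand $\psi_l=Q/2+O(\varepsilon)$, so \eqref{detune} gives
\[
\omega_j-\omega_k=\tfrac13\big((Am)_j-(Am)_k\big)+O(\varepsilon^2).
\]
This contradicts \eqref{large}.
\end{pf}

\noindent In the last situation the estimates must be uniform as a mass or the frequency gap tends to zero.

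\begin{lem}\label{caseIV}
If $\varepsilon_0$ is small, there is no trapped mode in situation {\rm(IV)}.
\end{lem}
\begin{pf}
Let $A\to J$. We may assume that $m_1\le m_2$, $m_1+m_2=4$ and $m\to m^*$. The pair $(J,m^*)$ is of type (S) if $m_1^*>0$, and of type (D) otherwise. Put
\[
\kappa=(Am)_1-(Am)_2\ne0,\qquad\tilde A=A-\frac\kappa4\begin{pmatrix}2&1\\1&0\end{pmatrix}.
\]
Then $\kappa\to0$ and $(\tilde Am)_1=(\tilde Am)_2$. Multiplying $A$ by a constant that tends to $1$, we arrange that $\tilde Am=4\cdot\mathbf 1$. Since
\[
\tilde a_{11}+\tilde a_{22}-2\tilde a_{12}=a_{11}+a_{22}-2a_{12}\le0,
\]
the pair $(\tilde A,m)$ is of type (S).

\smallskip

\emph{Size of the perturbation.} By Lemma~\ref{branch}, $\psi_1-Q/2$ and $\omega_1-1$ are $O(|\kappa|)$. When $m_1=0$, the pair $(\psi_2,\omega_2)$ does not depend on $a_{11}$ or $a_{12}$. So its derivatives in these variables are $O(m_1)$, and $\psi_2-Q/2$ and $\omega_2-1$ are $O(m_1|\kappa|)$. Consequently
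\begin{equation}\label{sizes}
\begin{gathered}
P_1-Q^2=\tfrac14\kappa Q^2+O(m_1|\kappa|),\qquad P_2-Q^2=O(m_1|\kappa|),\\
G_{jj}-\Gamma_{jj}Q^2=O(m_1|\kappa|),\qquad G_{12}-\Gamma_{12}Q^2=O(\sqrt{m_1}\,|\kappa|).
\end{gathered}
\end{equation}
From \eqref{detune} we also obtain
\begin{equation}\label{gap}
\omega_1-\omega_2=\big(\tfrac13+o(1)\big)\kappa .
\end{equation}

\emph{Even modes.} Put $\hat X_j=X_j/b_j$ and normalize $\hat X$. The coefficients of the rescaled system converge, even if $b_1\to0$. With $b^*=\lim b$, the limit system is
\[
(H-\lambda_*)\hat f_j=(H+\lambda_*)\hat g_j=Q^2\big((b_1^*)^2\hat p_1+(b_2^*)^2\hat p_2\big),\qquad j=1,2 .
\]
The difference of the two components is an even tame solution of \eqref{model} with $\tau=0$, so it vanishes. Since $|b^*|=1$, Lemma~\ref{models} gives $\lambda_*=1$, and we may assume $\hat X_j\to\Xe$ for $j=1,2$. Now \eqref{key} and \eqref{sizes} give
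\[
m_1\nu_1+m_2\nu_2\le Cm_1|\kappa| .
\]
Hence $|\omega_1-\omega_2|=|\nu_1^2-\nu_2^2|\le C\kappa^2$, contrary to \eqref{gap}.

\smallskip

\emph{Odd modes.} The vector $\xi=(b_2,-b_1)$ is an eigenvector of $\Gamma$ with eigenvalue $\tau\le0$. Put $\hat X_j=X_j/\xi_j$ and normalize. The limit system is now
\[
(H-\lambda_*)\hat f_j=(H+\lambda_*)\hat g_j=(b_j^*)^2Q^2(\hat p_j-\hat p_{3-j}),\qquad j=1,2 .
\]
The difference of the two components is an odd tame solution of \eqref{model} with $\tau=1$, so it vanishes. Thus $\lambda_*=1$, and we may assume $\hat X_j\to\Xo$ for $j=1,2$. By \eqref{sizes} and \eqref{key} without its last sum,
\[
m_2\nu_1+m_1\nu_2\le\frac{m_2\kappa}4\Big(\int Q^2\tanh^2x+o(1)\Big)+Cm_1|\kappa| .
\]
If $\kappa>0$, this gives $\nu_1\le C\kappa$, whereas $\nu_1^2\ge\omega_1-\omega_2\ge\kappa/4$ by \eqref{gap}. If $\kappa<0$, the first term on the right is negative, so $\nu_2\le C|\kappa|$, whereas $\nu_2^2\ge\omega_2-\omega_1\ge|\kappa|/4$. Both are impossible as $\kappa\to0$.
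\end{pf}

\section{Asymptotic Stability of Solitary Waves}

\noindent Fix a coercive profile $\Phi$ with masses $m^0$ and frequencies $\omega^0$. Let $\Phi_m$, $\omega(m)$ and $\gamma$ be as in Lemma~\ref{branch}, and let $\mathcal L_m$ be the operator $\mathcal L$ at $\Phi_m$. Write $\mathcal N(u)_j=\sum_ka_{jk}|u_k|^2u_j$. Let $\mathcal Z_m$ be the real span of the $2N+2$ functions
\[
i\Phi_{m,j}\mathbf e_j,\qquad\partial_{m_j}\Phi_m,\qquad ix\Phi_m,\qquad\Phi_m' .
\]
By \eqref{kernel} and \eqref{dm}, $\mathcal L_m\mathcal Z_m\subset i\mathcal Z_m$. The form $\langle i\,\cdot,\cdot\rangle$ is nondegenerate on $\mathcal Z_m$, by \eqref{dm}, parity, and $\langle x\Phi_m,\Phi_m'\rangle=-\frac12\sum m_j$. Throughout, $u$ solves \eqref{CNLS} and $\|u(0)-\Phi\|_Y\le\delta$, with $\delta$ small.

\begin{lem}\label{modul}
There are $C^1$ functions $\theta_j,y,c,m$ of $t\ge0$ such that
\[
u_j(t,x+y)=e^{i\theta_j+icx}\big(\Phi_{m,j}(x)+v_j(t,x)\big),\qquad\langle iv,Z\rangle=0\ \text{ for }Z\in\mathcal Z_m .
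\]
With $\alpha_j=\dot\theta_j-c\dot y+c^2-\omega_j(m)$ and $\varsigma=\dot y-2c$, they satisfy
\begin{gather}
\|v\|_Y+|m-m^0|+|c|\le C\delta,\label{orb}\\
|\alpha|+|\varsigma|+|\dot c|+|\dot m|\le C\|v\|_\gamma^2 .\label{mod}
\end{gather}
\end{lem}
\begin{pf}
This is Weinstein's argument \cite{We}. By the nondegeneracy just noted, the implicit function theorem gives the decomposition as long as $u(t)$ is near the orbit of $\Phi$. Put $U=\Phi_m+v$. The orthogonality conditions give $\|u_j\|^2=m_j+\|v_j\|^2$ and $\im\int\bar U\cdot U_x=O(\|v\|_Y^2)$. Conservation of the masses and the momentum therefore yields
\[
|m-m^0|+|c|\le C(\delta+\|v\|_Y^2).
\]
The conserved functional $\mathcal S(u)=\mathcal H(u)+\sum\omega_j^0\|u_j\|^2$ has a critical point at $\Phi$. With $h=U-\Phi$, Taylor's formula gives
\[
O(\delta^2)=\mathcal S(u)-\mathcal S(\Phi)=\langle\mathcal L_{m^0}h,h\rangle+O\big(\|h\|_Y^3+c^2+|c|\,\|v\|_Y^2\big).
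\]
By \eqref{coer} and \eqref{dm}, the form $\langle\mathcal L_{m^0}v,v\rangle$ is coercive under the orthogonality conditions. Hence $\|v\|_Y^2\le C(\delta^2+\|v\|_Y^3)$. By continuity the decomposition is global and \eqref{orb} holds.

Let $\mathcal M=\diag(\alpha_j)+\dot c\,x+i\varsigma\partial_x$. Substitution in \eqref{CNLS} gives
\begin{equation}\label{veq}
iv_t=-v_{xx}+\diag(\omega_j)v-\mathcal N(\Phi_m+v)+\mathcal N(\Phi_m)+\mathcal Mv+\Xi ,
\end{equation}
where $\Xi=\mathcal M\Phi_m-i\dot m\cdot\partial_m\Phi_m$. Thus
\begin{equation}\label{veq2}
iv_t=\mathcal L_mv+\mathcal Mv+\Xi+O(|v|^2),
\end{equation}
where the error bound is pointwise. The function $\Xi$ lies in $i\mathcal Z_m$, and up to signs its coordinates are $\alpha,\dot m,\dot c,\varsigma$. Pair \eqref{veq2} with the basis functions $Z$ of $\mathcal Z_m$. We have $\langle\mathcal L_mv,Z\rangle=0$ and $\langle iv_t,Z\rangle=-\langle iv,\dot m\cdot\partial_mZ\rangle$. So the left side of \eqref{mod} is at most $C\|v\|_\gamma^2$ plus $C\delta$ times itself, and \eqref{mod} follows.
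\end{pf}

\noindent For $R\ge4/\gamma$ define
\[
\zeta=\sech^{1/R}x,\qquad\varphi(x)=\int_0^x\zeta^2,\qquad w=\zeta v,\qquad\mathcal D=\|w_x\|+\|v\|_\gamma .
\]
Then $e^{-|x|/R}\le\zeta\le2e^{-|x|/R}$, $|\zeta'|\le\zeta/R$ and $|\varphi|\le\min(|x|,2R)$. In the next two lemmas $C$ does not depend on $R$, $\delta$ or $T$. We prove them for Schwartz initial data, for which $u$ is smooth and rapidly decreasing. The inequalities extend to data in $Y$ by continuous dependence.

\begin{lem}\label{virial}
If $R\delta$ is small, then for every $T>0$
\[
\int_0^T\mathcal D^2\,dt\le CR\delta^2+C\int_0^T\|v\|_\gamma^2\,dt .
\]
\end{lem}
\begin{pf}
Let $\mathcal I=\im\int\varphi\,\bar v\cdot v_x$. Then $|\mathcal I|\le CR\delta^2$ and $\dot{\mathcal I}=\langle iv_t,2\varphi v_x+\varphi'v\rangle$. Put
$\mathcal R=\Xi-\mathcal N(\Phi_m+v)+\mathcal N(\Phi_m)+\mathcal N(v)$.
Inserting \eqref{veq} and integrating by parts, we find
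\begin{align*}
\dot{\mathcal I}={}&2\|w_x\|^2-\frac1R\int|w|^2\sech^2x-\frac12\int\zeta^2\sum_{j,k}a_{jk}|v_j|^2|v_k|^2\\
&-\dot c\int\varphi|v|^2-\varsigma\im\int\zeta^2\,\bar v\cdot v_x+\langle\mathcal R,2\varphi v_x+\varphi'v\rangle .
\end{align*}
By \eqref{orb} and \eqref{mod}, the second, fourth and fifth terms are $O(\|v\|_\gamma^2)$. Next,
\[
|\mathcal R|\le Ce^{-3\gamma|x|}(|v|+\|v\|_\gamma^2),\qquad|2\varphi v_x+\varphi'v|\le C(1+|x|)(e^{|x|/R}|w_x|+|v|).
\]
So the last term is $O(\|v\|_\gamma\mathcal D)$.

For the quartic term we follow \cite{KMM}. Let $I=\int e^{2|x|/R}|w|^4$, which dominates $\int\zeta^2|v|^4$. Integration by parts on each half-line gives
\[
I\le2R\int e^{2|x|/R}|w|^3|w_x|\le4R\,|v|_\infty I^{1/2}\|w_x\| ,
\]
so $I\le CR^2\delta^2\|w_x\|^2$. Altogether $\dot{\mathcal I}\ge\|w_x\|^2-C\|v\|_\gamma^2$. Integration in time completes the proof.
\end{pf}

\begin{lem}\label{smooth}
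If $\Phi$ has no trapped mode, then for every $T>2$
\[
\int_0^T\|v\|_\gamma^2\,dt\le CR\delta^2+C\big(R^{-1}+R^3\delta^2\big)\int_0^T\mathcal D^2\,dt .
\]
\end{lem}
\begin{pf}
We have $|w(x)|\le C(1+|x|)^{1/2}\mathcal D$. Hence
\begin{equation}\label{local}
\|v\|_{L^2(|x|\le2R)}\le CR\,\mathcal D,\quad\|v_x\|_{L^2(|x|\le2R)}\le C\mathcal D,\quad\|v\,1_{|x|\ge R}\|_\gamma\le CR^{-1}\mathcal D .
\end{equation}
Let $\chi(x)=\chi_0(x/R)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\eta(t)$ be a smooth cutoff supported in $[0,T]$ and equal to $1$ on $[1,T-1]$, with $|\dot\eta|\le2$. Put $z=\eta\chi v$ and
\[
F=iz_t-\mathcal L_{m^0}z=\eta\chi\,(iv_t-\mathcal L_{m^0}v)+\eta\,(2\chi'v_x+\chi''v)+i\dot\eta\chi v .
\]
By \eqref{orb}, \eqref{mod}, \eqref{veq2} and \eqref{local},
\[
\|F\|\le C(R\delta+R^{-1})\,\eta\,\mathcal D+C\delta|\dot\eta| .
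\]
Let $X=(z,\bar z)$. The orthogonality conditions, \eqref{orb} and \eqref{local} give
\[
|\Pi X|\le C(\delta+R^{-1})\,\eta\,\mathcal D .
\]
The transform $\hat X(\lambda,x)=\int e^{i\lambda t}X(t,x)\,dt$ is supported in $|x|\le2R$. The function $-\hat X''+D_\lambda\hat X-V\hat X$ is the transform of $-(F,\bar F)$, and its $L^1$ norm in $x$ is at most $2R^{1/2}$ times its $L^2$ norm. Lemma~\ref{apriori} and Plancherel's theorem therefore give
\[
\int\|z\|_\gamma^2\,dt\le CR\int\|F\|^2\,dt+C\int|\Pi X|^2\,dt .
\]
Finally, $\int_0^T\|v-z\|_\gamma^2\,dt\le C\delta^2+CR^{-2}\int_0^T\mathcal D^2\,dt$ by \eqref{orb} and \eqref{local}. These estimates prove the lemma.
\end{pf}

\begin{thm}\label{criterion}
A coercive profile without trapped modes is asymptotically stable. The limit profile is $\Phi_{m^+}$ for some $m^+$, and $|m^+-m^0|+|c^+|\le C\|u(0)-\Phi\|_Y$.
\end{thm}
\begin{pf}
Insert the estimate of Lemma~\ref{smooth} into that of Lemma~\ref{virial}. Choose first $R$ large and then $\delta$ small, so that the integral of $\mathcal D^2$ on the right can be absorbed. Letting $T\to\infty$, we obtain
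\[
\int_0^\infty\mathcal D^2\,dt\le CR\delta^2 .
\]
By \eqref{mod}, $\dot m$ and $\dot c$ are integrable. So $m(t)\to m^+$ and $c(t)\to c^+$, and \eqref{orb} gives the bound on these limits.

By \eqref{veq} and \eqref{orb}, the function $t\mapsto\|v\|_\gamma^2$ has a bounded derivative. Being integrable, it tends to zero. As $v$ is bounded in $Y$, it follows that $v(t)\to0$ locally uniformly. Then \eqref{mod} gives $\alpha\to0$ and $\varsigma\to0$, which are the required limits of $\dot\theta_j$ and $\dot y$. The uniform bound in Definition~\ref{def} follows from \eqref{orb}.
\end{pf}

\noindent Synchronized waves inherit the known obstruction for the scalar equation (see \cite{Ma1}).

\begin{lem}\label{sync}
A synchronized profile is not asymptotically stable.
\end{lem}
\begin{pf}
After scaling, the profile is $bQ$ with $\sum_ka_{jk}b_k^2=1$ for all $j$. Then $u=bU$ solves \eqref{CNLS} whenever $iU_t+U_{xx}+|U|^2U=0$. For $0<r<1$ this equation has the two-soliton solution \cite{ZS}
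\[
U=\frac{\sqrt2\,(1-r^2)\big(e^{it}\sech x+re^{ir^2t}\sech rx\big)}{1+r^2-2r\tanh x\tanh rx+2r\sech x\sech rx\,\cos\big((1-r^2)t\big)} .
\]
As $r\to0$, $U(0)\to Q$ in $H^1$. The modulus $|U|$ is periodic in $t$, even in $x$ and uniformly decaying, and $|U(t,0)|$ is not constant. Suppose that the convergence in Definition~\ref{def} held. Then $y(t)$ would be bounded, and by periodicity all the functions $|U(t,\cdot)|$ would be translates of a single function. Being even and decaying, they would coincide, a contradiction.
\end{pf}

\noindent We can now state the main theorem.

\begin{thm}\label{Main}
The constants $\varepsilon_0$ and $C_0$ can be chosen so that the following hold.
\begin{enumerate}
\item In each of the situations {\rm(I)--(IV)}, the normalized profile with masses $m$ is unique and asymptotically stable. The limit profile $\Phi^+$ is again a normalized profile.
\item Let $N=2$, $|A-J|<\varepsilon_0$ and $a_{11}+a_{22}\le2a_{12}$. For arbitrary $m_1,m_2>0$, the normalized profile is asymptotically stable if and only if it is not synchronized, that is, if and only if
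\[
(a_{12}-a_{11})\,m_1\ne(a_{12}-a_{22})\,m_2 .
\]
\end{enumerate}
\end{thm}
\begin{pf}
In each situation, after scaling and relabelling, $(A,m)$ is close to a compact set of reference pairs. By Lemmas~\ref{branch} and \ref{ref}, the normalized profile is unique and coercive, and the family $\Phi_m$ through it consists of normalized profiles. By Lemmas~\ref{caseI}, \ref{caseII} and \ref{caseIV}, it has no trapped mode. Statement 1 now follows from Theorem~\ref{criterion}.

The displayed condition in statement 2 is $(Am)_1\ne(Am)_2$. If it holds, we are in situation (IV). The profile is then asymptotically stable, and so it is not synchronized, by Lemma~\ref{sync}. If it fails, then $(A,m)$ is of type (S) after scaling. By Lemma~\ref{ref} the normalized profile is synchronized, and Lemma~\ref{sync} applies.
\end{pf}

\end{document}
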